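# Mating of trees by unzipping from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the mating-of-trees theorem of Duplantier, Miller and Sheffield, for every $\gamma\in(0,2)$. The boundary lengths of a space-filling SLE on a $\gamma$-quantum cone form a planar Brownian motion with correlation $-\cos(\pi\gamma^2/4)$, and this Brownian motion determines the surface and the curve. The main idea is to cut a quantum surface starting from its infinite end. The unzipping process is then stationary, and one Markov property identifies the pieces, whether they are thick, critical or thin.

## 1 Introduction

This paper concerns the encoding of Liouville quantum gravity (LQG), decorated by a space-filling Schramm–Loewner evolution (SLE), by two correlated continuum random trees. The encoding is the main result of the memoir [DMS]. We prove it in three steps.

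1. Cutting a quantum cone or wedge along an independent $\mathrm{SLE}_\kappa(\rho)$ produces independent quantum wedges.
2. The past and future of a space-filling SLE are therefore independent, which makes the boundary length process Brownian. Counting bottlenecks gives its correlation.
3. Resampling small pieces of the surface, with the Brownian motion fixed, does not move the curve.

### 1.1 Main results on matings of trees

Fix $\gamma\in(0,2)$, and set $\kappa=\gamma^2$, $\kappa'=16/\gamma^2$ and $Q=2/\gamma+\gamma/2$. Let $(\mathbf C,h,0,\infty)$ be a $\gamma$-quantum cone in the circle-average embedding, with area measure $\mu$. Let $\eta'$ be an independent space-filling $\mathrm{SLE}_{\kappa'}$ from $\infty$ to $\infty$, parameterized so that $\eta'(0)=0$ and $\mu(\eta'([s,t]))=t-s$.

The *past* $\eta'((-\infty,t])$ and the *future* $\eta'([t,\infty))$ meet along two curves, the left and right *frontiers* at time $t$. Left frontiers at different times merge. Let $L_t$ be the quantum length of the left frontier at time $t$ minus that at time $0$, both measured up to their merging point. Define $R_t$ in the same way on the right. We write $Z=(L,R)$ and, as usual, take its continuous version.

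**Theorem 1.1.**

1. *For each $t$, the law of $(h,\eta')$ as a curve-decorated quantum surface is preserved by shifting time by $t$ and recentering at $\eta'(t)$.*
2. *The past and future at time $0$ are independent quantum wedges of weight $2-\gamma^2/2$.*
3. *$Z$ is a two-sided Brownian motion. For a constant $\mathsf a=\mathsf a(\gamma)>0$,*
$$\operatorname{var}L_t=\operatorname{var}R_t=\mathsf a^2|t|,\qquad \operatorname{cov}(L_t,R_t)=-\mathsf a^2\cos(4\pi/\kappa')\,|t|.$$

**Theorem 1.2.** *$Z$ a.s. determines $(h,\eta')$ up to a rotation about the origin.*

These are Theorems 1.9 and 1.11 of [DMS], together with the covariance for $\kappa'>8$, which is due to Gwynne, Holden, Miller and Sun [GHMS]. We do not treat the further results of [DMS], such as those on Lévy trees of disks.

### 1.2 Cutting wedges and cones

By a *curve of weight $W$* we mean a whole-plane $\mathrm{SLE}_\kappa(W-2)$. By a *curve of weights $(W_1,W_2)$* we mean a chordal $\mathrm{SLE}_\kappa(W_1-2;W_2-2)$. The following contains the cutting statements in Theorems 1.2 and 1.5 of [DMS].

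**Theorem 1.3.** *Let $W,W_1,W_2>0$.*

1. *A cone of weight $W$, cut along an independent curve of weight $W$ joining its marked points, is a wedge of weight $W$.*
2. *Cut each bead of a wedge of weight $W_1+W_2$ along an independent curve of weights $(W_1,W_2)$ joining its marked points. The surfaces on the two sides are independent wedges of weights $W_1$ and $W_2$.*

### 1.3 Earlier work

The proof in [DMS] starts its curves at the finite end of the surface. Thick wedges are obtained by zooming in, and the critical weight by a limit. Thin wedges require a separate theory, involving the law of an SLE excursion and a quantum local time. Measurability rests on a KPZ estimate and on a study of how the embedding of the cone reacts to resampling. None of these is needed here. See [BP] for a textbook account of that approach.

We keep several ideas from the literature.

- The martingale in Section 3.1 is Sheffield's [Sh]. Radial and reflecting versions appear in [QLE] and [DMS].
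- From [DMS] we take the relation $\rho\leftrightarrow\rho+4$ under time reversal, the reading of a bead's drift from the force point, and the three-region argument in Section 3.4. We also take the passage from independence to Brownian motion, and the combination of the Efron–Stein inequality with the area theorem.
- Giving the additive constant Lebesgue measure, and integrating over embeddings, is standard in Liouville conformal field theory [DKRV, AHS]. The closest works of this kind are Ang's zipper [Ang] and the welding theorems of [ASY, AY], which identify fields by resampling. They build on [DMS].
- Finding the covariance by matching exponents is the method of [DMS] and [GHMS]. Sums of cell diameters are bounded through the estimate (S5) below in [GM].

The new ingredients are the stationary picture seen from infinity (Lemmas 3.1 and 3.3), the Gaussian comparison at the tips (Lemma 3.2), and the direct arguments in Sections 4.3 and 5.2. No result of [DMS] is used.

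### 1.4 Outline

Section 2 states the inputs. Sections 3, 4 and 5 prove Theorems 1.3, 1.1 and 1.2, respectively. The letters $c,C$ denote positive constants that may change from line to line.

## 2 Preliminaries

### 2.1 Quantum wedges and cones

A quantum surface is a domain with a field, modulo the coordinate changes $h\mapsto h\circ f+Q\log|f'|$. We write a field on the strip $\mathcal S=\mathbf R\times(0,\pi)$ as
$$h(s+iy)=A_s+\sum_{k\ge1}h_k(s)\cos ky .$$
For the free boundary Gaussian free field (GFF), $A_s=B_{2s}$ with $B$ a Brownian motion. The $h_k$ are independent stationary Ornstein–Uhlenbeck processes with covariance $\frac2k e^{-k|s-s'|}$, and together they form the *lateral noise*.

The area and length measures are $e^{\gamma A}$ and $e^{\gamma A/2}$ times those of the lateral part. For the lateral noise, the length of a unit boundary interval has moments of all orders in $(-\infty,4/\gamma^2)$ [BP, Chapter 3].

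Put $a(W)=W/\gamma-\gamma/2$. A *wedge of weight $W$* is an ordered family of strips, called *beads*, each carrying a field modulo horizontal translation. There is one bead for each excursion from $0$ of a Bessel process of dimension $1+2W/\gamma^2$. In that bead, $A$ is $2/\gamma$ times the logarithm of the excursion, run with quadratic variation $2\,ds$, and the lateral noise is independent. The wedge is *thick* (one bead) if $a(W)\ge0$, and *thin* otherwise. Initial pieces of its two sides have finite length.

Let $\tau_\ell$ be the first time that $A$ reaches $\ell$. By the strong Markov property, the wedge has the following two properties. Letting $\ell\to-\infty$ shows that they characterize its law.

- **(W1)** In each bead, $A_s\to-\infty$ as $s\to-\infty$.
- **(W2)** For each $\ell$, the beads that reach $\ell$, restricted to $s\ge\tau_\ell$, form an i.i.d. sequence. Each term has radial part $\ell+B_{2s}+a(W)s$ and independent lateral noise. The sequence has one term if $a(W)\ge0$, and is infinite otherwise.

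A *cone of weight $W$* is defined in the same way on the cylinder $\mathbf R\times(\mathbf R/2\pi\mathbf Z)$, with radial part $B_s+\frac{W}{2\gamma}s$. The $\gamma$-quantum cone has weight $4-\gamma^2$. The laws of all these surfaces are preserved by adding a constant to the field. For cones and thick wedges we call $s=-\infty$ the *finite end* and $s=+\infty$ the *infinite end*.

Consider a cone, or a wedge with $a(W)>0$. Let $\mathsf M$ be the infinite measure obtained by adding to the GFF the corresponding linear drift and a constant chosen from Lebesgue measure. Then
$$\mathsf M=c\int_{\mathbf R}\operatorname{Law}(\text{the surface, translated horizontally by }t)\,dt. \tag{2.1}$$
Indeed, $\mathsf M$ is translation invariant. Recentering it at $\tau_0$ gives a finite measure which, by the strong Markov property, satisfies (W1) and (W2).

### 2.2 SLE and imaginary geometry

We use the following facts, none of which involves LQG. The first four come from the imaginary geometry of Miller and Sheffield [IG1, IG2, IG4].

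**(S1)** The curves of Section 1.2 are continuous and transient. They are reversible, with the two sides exchanged ([IG2, Theorem 1.1], [IG4, Theorem 1.20]). The chordal curve touches side $j$ exactly when $W_j<\gamma^2/2$. The whole-plane curve touches itself exactly when $W<\gamma^2/2$.

**(S2)** Curves of weights $(W_0,W_1+W_2)$ and $(W_0+W_1,W_2)$ can be coupled without crossing, as follows. Given the first, the second is an independent curve of weights $(W_1,W_2)$ in each component on its right. Given the second, the first is an independent curve of weights $(W_0,W_1)$ in each component on its left.

**(S3)** The curve $\eta'$ is continuous and proper, and a.s. visits a given point once. Its unparameterized law is invariant under similarities. Its frontiers have zero area. The left frontier at the origin is a curve of weight $4-\gamma^2$. Given it, the right frontier is an independent curve of weights $(2-\gamma^2/2,\,2-\gamma^2/2)$ in each complementary component. Given both, $\eta'$ fills the beads of the past and of the future in order. It does so independently in each bead, with a conformally invariant law, and is continuous up to the boundary in strip coordinates.

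**(S4)** Frontiers are flow lines. A compact piece of a frontier that avoids its starting point is covered by finitely many simple arcs of flow lines from rational points. Each such arc is locally absolutely continuous with respect to $\mathrm{SLE}_\kappa$. Given an initial segment of one flow line, another a.s. avoids any given point of it unless the two have merged.

**(S5)** [GHM, Proposition 3.4 and Remark 3.9] Outside an event of probability $O(\varepsilon^n)$ for every $n$, the following holds for all $\delta\le\varepsilon$. Every segment of $\eta'$ in the unit disk with diameter at least $\delta^{2/3}$ contains a disk of radius $\delta$. Consequently
$$\mathbf E\Big[\sup\frac{\operatorname{diam}(S)^3}{\operatorname{area}(S)}\Big]<\infty, \tag{2.2}$$
where $S$ ranges over the segments in the unit disk and the area is Euclidean.

### 2.3 Quantum length and removability

A *contact point* is a point where a frontier meets itself, or meets another frontier with which it has not merged.

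**Lemma 2.1.** *For the frontiers at countably many given times, the following hold a.s.*

1. *Quantum length is the same from the two sides. It has no atoms and charges every arc.*
2. *The contact points have zero length.*
3. *Let $K$ be one of the arcs in (S4) and let $U$ be open. If $\Phi$ is continuous on $U$, and holomorphic with finite Dirichlet energy on $U\setminus K$, then $\Phi$ is holomorphic on $U$.*

*Proof.* Sheffield [Sh, Theorem 1.3] proved that the two sides of an $\mathrm{SLE}_\kappa$ have equal quantum lengths for an independent GFF. Part 1 follows by local absolute continuity.

For part 2, condition on $h$ and on an initial segment of one flow line. This determines the length measure on the segment. Now apply the last sentence of (S4) and Fubini's theorem.

For part 3, recall that $\mathrm{SLE}_\kappa$ arcs with $\kappa<4$ lie in boundaries of Hölder domains [RS]. A continuous function that is in $W^{1,2}$ off such a boundary is in $W^{1,2}$ [JS]. Apply this to $\Phi$ times a cutoff function, and use Weyl's lemma. ∎

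In particular, the length of a frontier may be computed by summing over the beads of the past, or over the beads of the future.

## 3 Cutting quantum wedges and cones

By (S1), we may run the cutting curve from the infinite end of the surface to the finite end. Each complementary component, or bead, then has an *outer tip* and an *inner tip*. These are the first and last points of its boundary visited by the curve. While the curve draws a bead, the force point sits at the outer tip.

Unzipping turns the outer part of that bead into a neighborhood of the force point in a free field. The GFF Markov property then gives the law of this outer part, conditionally on everything closer to the finite end.

We treat two cases together.

- **Radial case.** The surface is a cone of weight $W=W_1$, on $\mathbf C/2\pi\mathbf Z$ with finite end $+i\infty$. There is one force point $X_1\in[0,2\pi]$. Let $\mathbf H$ be the upper half-cylinder, $S(z)=2\sin(z/2)$ and $\iota=1$.
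- **Chordal case.** The surface is a wedge of weight $W=W_1+W_2>\gamma^2/2$, on the half-plane $\mathbf H$ with finite end $\infty$ and infinite end $0$. There are force points $X_1\le0\le X_2$. Let $S(z)=z$ and $\iota=0$.

Modulo constants, the mean of the field under $\mathsf M$ is $-\frac W{2\gamma}\operatorname{Im}z$ in the radial case and $-\frac{W+2}\gamma\log|z|$ in the chordal case.

### 3.1 The stationary zipper

Let $v=2S'/S$, which is $\cot(z/2)$ or $2/z$. It satisfies
$$v'=-\tfrac12(v^2+\iota),\qquad v(z-x)\big(v(x)-v(z)\big)=v(z)v(x)+\iota. \tag{3.1}$$
The centered forward (upper sign) and reverse (lower sign) Loewner flows move every point $x$, including the force points, according to
$$dx=\pm v(x)\,dt-d\xi,\qquad d\xi=\gamma\,dB-\sum_j\frac{W_j\mp2}2\,v(X_j)\,dt. \tag{3.2}$$
Our curve is given by the forward flow. Since $W_j>0$, the force points behave near the tip like Bessel processes of dimension greater than $1$. So (3.2) holds in integrated form, also through collisions.

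Use the clock $r=t$ in the radial case and $r=\log(X_2-X_1)$ in the chordal case. Let $\Sigma_r$ be the unzipped state at clock $r$. It consists of the force points, the field on $\mathbf H$ obtained by the coordinate change, and the image of the rest of the curve. In the chordal case we rescale so that $X_2-X_1=1$. Put
$$\mathfrak m_X(z)=\frac2\gamma\log|S(z)|-\sum_j\frac{W_j+2}\gamma\log|S(z-X_j)|.$$

**Lemma 3.1.** *For every measurable $\Phi\ge0$ we have $\mathbf E\int_{\mathbf R}\Phi(\Sigma_r)\,dr=c\int\Phi\,d\mathsf N$. Under $\mathsf N$, given the force points and the rest of the curve, the field is a free boundary GFF plus $\mathfrak m_X$ plus a Lebesgue constant.*

*Proof.* Define the *shape* to be $X_1$ in the radial case, and $U=X_2/(X_2-X_1)$ in the chordal case. For both signs in (3.2),
$$dX_1\quad\text{or}\quad(X_2-X_1)\,dU\ =\ \sum_j\frac{W_j}2v(X_j)\,dt-\gamma\,dB,$$
while $dr$ changes sign.

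As a function of $r$, the forward shape is a stationary one-dimensional diffusion. This is the definition of whole-plane SLE in the radial case, and follows from scale invariance in the chordal case. It is therefore reversible. The force points determine the driving function. Hence, given $X$ at clock $0$, the inverse $f$ of the unzipping map is obtained by running the reverse flow $f_t$ from $X$ until $r=-\infty$. In the radial case one translates $f_t$ before taking the limit.

Along the reverse flow, with $x_t=f_t(z)$ and $x'_t$ any other point moved by the flow, Itô's formula and (3.1) give
$$d\log S(x)=-\tfrac12v(x)\big(v(x)\,dt+d\xi\big)+\tfrac\kappa4v'(x)\,dt,\qquad d\log f_t'(z)=-v'(x)\,dt,$$
$$d\log S(x-x')=\tfrac12\big(v(x)v(x')+\iota\big)\,dt.$$
Let $G(z,w)=-\log|S(z-w)S(z-\bar w)|$ be the free boundary covariance. Set $\mathfrak h_t=\mathfrak m_{X_t}\circ f_t+Q\log|f_t'|$ and $G_t=G(f_t(\cdot),f_t(\cdot))$. The $v^2$ terms in $d\mathfrak h_t$ cancel because $\gamma/2-Q=-2/\gamma$, and the force point terms cancel the drift of $\xi$. Modulo terms constant in space, this leaves
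$$d\mathfrak h_t(z)=-\operatorname{Re}v(f_t(z))\,dB,\qquad dG_t(z,w)=-\operatorname{Re}v(f_t(z))\operatorname{Re}v(f_t(w))\,dt.$$
Thus $\exp\big(i(\mathfrak h_t,\rho)-\frac12G_t(\rho,\rho)\big)$ is a bounded martingale for every test function $\rho$ of mean zero.

We identify its limit as $r\to-\infty$. In the chordal case both force points tend to $0$. In the radial case $\operatorname{Im}f_t\to\infty$, and $\log|S(z)|=\frac12\operatorname{Im}z+o(1)$. In either case, tested against $\rho$, the pair $(\mathfrak h_t,G_t)$ converges to the mean and covariance of $h\circ f+Q\log|f'|$ given $f$, where $h$ is the Gaussian field defining $\mathsf M$.

Consequently, under $\mathsf M$ and given $X$, the unzipped field at clock $0$ is a GFF plus $\mathfrak m_X$, modulo constants. Its constant is still Lebesgue distributed. Given $X$, the rest of the curve is independent of this field, by the Markov property of SLE. Finally, translating the surface horizontally shifts $r$ by the same amount, so (2.1) gives the stated identity. ∎

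### 3.2 Regularity at the tips

**Lemma 3.2.** *Consider a cone on the cylinder and an independent, translation invariant family of disjoint domains, each the conformal image of $\mathcal S$. Pull the field back to each strip, and divide the strips into boxes $[n,n+1]\times(0,\pi)$. The following hold a.s.*

1. *For all $\ell$ and $m_0$, only finitely many boxes have center mapped into $\{\operatorname{Re}z\le m_0\}$ and contain a point where $A\ge\ell$.*
2. *In each strip, $h_k(s)=O(\log|s|)$ as $|s|\to\infty$, for each $k$.*

*Proof.* By (2.1), we may replace the cone by $g+\frac W{2\gamma}\operatorname{Re}z$, where $g$ is a GFF on the cylinder. Condition on the domains, and let $f$ be one of the conformal maps. For a signed measure $\rho$ on $\mathcal S$ of total mass zero,
$$\operatorname{var}(g\circ f,\rho)=\sup_{\|\phi\|_\nabla\le1}(\phi\circ f,\rho)^2 .$$
Restriction decreases Dirichlet energy. So this variance is at most the corresponding variance for the free boundary GFF on $\mathcal S$. In particular, $A$ and the $h_k$ are well defined and have continuous versions.

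Koebe's estimates give $|f'|+|f''/f'|\le C/\operatorname{dist}(\cdot,\partial\mathcal S)$. Hence on each box, $\frac W{2\gamma}\operatorname{Re}f+Q\log|f'|$ differs from its value at the center by at most $C(1+|\log\operatorname{dist}(\cdot,\partial\mathcal S)|)$. This bound is integrable across the strip.

Let $\bar g$ be the average of $g\circ f$ on the circle of radius $1/4$ about the center of a box. By the variance comparison and the Sudakov–Fernique and Borell inequalities, two suprema over the box have uniform Gaussian tails. These are the supremum of $|h_k|$, and that of the difference between $\bar g$ and the vertical averages of $g\circ f$. The first bound gives part 2, by the Borel–Cantelli lemma.

For part 1, let $\varrho=|f'|$ at the center, and suppose that the center is mapped into $\{m\le\operatorname{Re}z<m+1\}$. Let $B_m$ be the average of $g$ on $\{\operatorname{Re}z=m\}$. Then $\operatorname{var}(\bar g-B_m)\le\log\varrho^{-1}+C$. By Hölder's inequality, for any fixed $\delta>0$,
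$$\sup_{\rm box}A\le B_m+\tfrac W{2\gamma}m+Q\log\varrho+Y,\qquad \mathbf Ee^{2Y}\le C\varrho^{-2-\delta}.$$
The images of the boxes contain disjoint disks of radius $c\varrho$. So $\sum\varrho^2\le C$, summing over the boxes with a given $m$. Since $Q>2$, we may take $\delta=2Q-4$. Then $\sum\varrho^{2Q}e^{2Y}$, over the same boxes, has mean at most $C$. It is therefore a.s. $O(m^2)$ as $m\to-\infty$.

Since $B_m+\frac W{2\gamma}m$ tends to $-\infty$ linearly, the sum of $\exp(2\sup A)$ over all boxes with $m\le m_0$ is finite. ∎

The lemma applies directly to the beads in the radial case. Once part 1 of Theorem 1.3 is proved, it also applies in the chordal case, since the wedge can then be realized as a cut cone. We carry out Sections 3.3 and 3.4 first in the radial case and then in the chordal case.

### 3.3 The Markov property of the beads

A bead has *type $j$* if its outer tip is the force point $X_j$ while the bead is being drawn. Order the beads outward from the finite end, that is, by decreasing time of completion. If two beads reach the finite end, put type $1$ first. Parameterize each bead by $\mathcal S$, with the inner tip at $-\infty$.

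By Lemma 3.2 and transience, (W1) holds. Moreover, any given bead is preceded by only finitely many beads that reach $\ell$.

**Lemma 3.3.** *Let $b$ be the $n$th bead that reaches $\ell$. Condition on the preceding beads and their types, on the type $j$ of $b$, and on the field in $b$ to the left of $\tau_\ell$. To the right of $\tau_\ell$, the radial part is then $\ell+B_{2s}+a(W_j)s$. The $h_k$ are independent Ornstein–Uhlenbeck processes started from $h_k(\tau_\ell)$.*

*Proof.* For any bead $b$ that reaches $\ell$, let $I(b)$ denote the conditioning data, and let $O(b)$ be the field to the right of $\tau_\ell$. Let $\mathsf K$ be the asserted kernel. The index of $b$ among these beads is a function of $I(b)$. So it suffices to prove, for $\Phi,\Psi\ge0$, that
$$\mathbf E\sum_b\Phi(I(b))\,\Psi(O(b))=\mathbf E\sum_b\Phi(I(b))\,\mathsf K\Psi(I(b)). \tag{3.3}$$

First work under $\mathsf N$, and condition on the force points and the rest of the curve. This fixes the bead $b$ with outer tip $X_j$, and a conformal map $\psi:\mathcal S\to b$. Let $x$ be the largest horizontal coordinate of a prime end of $b$ at the tip of the curve.

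Both sides of the half-strip $\{s>x\}$ are mapped into $\partial\mathbf H$, and they meet at $X_j$. Given the field outside the image of this half-strip, the field inside is a GFF with free boundary conditions on those two sides. Its mean is harmonic with Neumann conditions there. By Schwarz reflection, $\psi(z)-X_j$ is asymptotic to a nonzero multiple of $e^{-z}$ as $s\to\infty$. So the mean grows like
$$\Big(\frac{W_j+2}\gamma-Q\Big)s=a(W_j)s.$$
Thus to the right of $x$, the processes $A$ and $h_k$ evolve as asserted. The beads that precede $b$ are completed no earlier than $b$, so they lie in $\mathbf H\setminus b$ and are known under this conditioning. By the strong Markov property, on the event $\{\tau_\ell>x\}$, the conditional law of $O(b)$ given $I(b)$ and the rest of the curve is $\mathsf K$.

Now return to the original surface. While $b$ is being drawn, the coordinate $x_r$ of the tip decreases continuously from $+\infty$ to $-\infty$. Set $x_r=-\infty$ afterwards. Let $\Delta_r=\tau_\ell-x_r$, and let $r_0<r_1$ be the clock values at which $\Delta$ equals $0$ and $1$. For $\delta>0$ put
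$$\omega_r=\delta^{-1}\mathbf 1\{0<\Delta_r<1\le\Delta_{r+\delta}\},\qquad\text{so that}\quad\int\omega_r\,dr=\min\Big(1,\frac{r_1-r_0}\delta\Big).$$
In the state $\Sigma_r$, the weight $\omega_r$ depends only on $\tau_\ell$, the force points and the rest of the curve. It vanishes unless $\tau_\ell>x_r$.

Lemma 3.1 and the preceding calculation therefore give (3.3) with the factor $\int\omega_r\,dr$ inserted in both sums. Let $\delta\downarrow0$ and use monotone convergence. ∎

### 3.4 Proof of Theorem 1.3

In the radial and chordal cases it remains to check (W2) and independence.

The supremum of $A$ over all beads of type $j$ has a law that is invariant under adding constants. Hence it is $+\infty$. If $a(W_j)\ge0$, there is one bead of type $j$ by (S1), and it reaches every level. Otherwise each bead of type $j$ is bounded, so it has finite supremum by Lemma 3.2. In that case infinitely many of them reach each level.

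Fix $\ell'<\ell$. In each bead that reaches $\ell'$, replace the initial values $h_k(\tau_{\ell'})$ by independent stationary values $\zeta_k$, keeping the subsequent driving noises. By Lemma 3.3, each modified piece has the law in (W2), given its type and the earlier pieces with their types. So the modified pieces of each type satisfy (W2) at level $\ell'$, and the types are independent. The same then holds at level $\ell$.

In a given bead, the modification changes $h_k(s)$ by
$$(\zeta_k-h_k(\tau_{\ell'}))\,e^{-k(s-\tau_{\ell'})}.$$
By Lemma 3.2, this tends to $0$ in probability, uniformly in $s\ge\tau_\ell$, as $\ell'\to-\infty$. The unmodified beads therefore satisfy (W2), with independent types. This proves part 1, and part 2 when $W_1+W_2>\gamma^2/2$.

For the remaining case, cut a wedge of weight $2+W_1+W_2$ by the two curves in (S2), with $W_0=2$. Since $2>\gamma^2/2$, the case already proved applies to each of the following cuts.

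Cutting along the second curve gives independent wedges of weights $2+W_1$ and $W_2$. Cutting the former along the first curve shows that the middle and right regions are independent wedges of weights $W_1$ and $W_2$. On the other hand, cutting only along the first curve shows that these two regions together form a wedge of weight $W_1+W_2$. By (S2), the second curve crosses each of its beads as an independent curve of weights $(W_1,W_2)$. ∎

## 4 Space-filling SLE and Brownian motion

Part 2 of Theorem 1.1 follows from (S3) and the two parts of Theorem 1.3. By (S3), the past and future remain independent when each is decorated by its portion of $\eta'$.

### 4.1 Stationarity

*Proof of Theorem 1.1(1).* In planar coordinates, $\mathsf M$ is the law of a whole-plane GFF plus $\gamma G(\cdot,0)$ plus a Lebesgue constant, where now $G(z,w)=-\log|z-w|$.

Fix $z\ne0$, and let $\rho$ be a radial bump function of mass $1$ centered at $z/2$. Write the circle average about $z$ as $b+(h_\varepsilon(z)-b)$, where $b=(h,\rho)$. Girsanov's theorem, applied to the second term, gives $\mathsf M(dh)\mu(dz)=\mathsf M_z(dh)\,dz$, where $\mathsf M_z$ is as follows. Modulo constants, the field is a GFF plus
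$$\gamma G(\cdot,0)+\gamma G(\cdot,z)-\gamma G\rho.$$
Independently, $b$ has measure
$$\exp\Big(\gamma^2\big[G(0,z)-G\rho(0)-G\rho(z)+\tfrac12G(\rho,\rho)\big]\Big)\,e^{\gamma b}\,db.$$

This description is symmetric in $0$ and $z$. So translation by $-z$ takes $\mathsf M_z$ to $\mathsf M_{-z}$. The unparameterized curve is independent and translation invariant. Hence exchanging the roles of $0$ and $z$ preserves the joint measure.

Restrict to $1\le|z|\le e$, which cancels the integral over dilations in (2.1), and write $z=\eta'(t)$. If $\mathcal C$ is the decorated cone and $\vartheta_t$ is the time shift, we get
$$\int\mathbf E\,\Phi(\mathcal C,t)\,dt=\int\mathbf E\,\Phi(\vartheta_t\mathcal C,-t)\,dt$$
for all $\Phi\ge0$. Thus $\vartheta_t\mathcal C$ has the law of $\mathcal C$ for a.e. $t$. The set of such $t$ is a group, so it is all of $\mathbf R$. ∎

### 4.2 The boundary length process

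For $s<t$, let $d^L(s,t)$ and $u^L(s,t)$ be the lengths of the left frontiers at times $s$ and $t$, respectively, up to their merging point. Then $L_t-L_s=u^L(s,t)-d^L(s,t)$. Define $d^R$ and $u^R$ likewise.

By Lemma 2.1, these lengths are functions of the decorated future at time $s$. They are also functions of the decorated past at time $t$. So $Z$ has stationary independent increments.

Adding a constant to $h$ multiplies areas by some $\lambda$ and lengths by $\sqrt\lambda$. Hence $Z_{\lambda t}$ has the law of $\sqrt\lambda\,Z_t$. Every linear combination of $L_1$ and $R_1$ is therefore strictly $2$-stable, and so centered Gaussian. Thus $Z$ is a Brownian motion. Its two variances agree by reflection symmetry, and they are positive by the next lemma.

**Lemma 4.1.** *A.s. $d^L(0,t)=-\inf_{[0,t]}L$ for all $t\ge0$, and likewise for $R$.*

*Proof.* Drop the superscript. A point leaves the frontier only when $\eta'$ visits it, and length has no atoms. So $d(0,\cdot)$ is continuous.

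Put $t_k=k/n$ and $d_k=d(t_k,t_{k+1})$. Frontiers are swallowed starting from the tip, so
$$d(0,t_{k+1})=d(0,t_k)+\big(d_k-u(0,t_k)\big)^+ .$$
Hence $d(0,t_m)=\max_{k<m}(d_k-L_{t_k})$. It suffices to show that $np_n\to0$ for every $\varepsilon>0$, where $p_n=\mathbf P[d_0>\varepsilon]$.

By scaling, choose $t_*>0$ such that for each $t\le t_*$, both $u(0,t)$ and $d(0,t)$ are at most $\varepsilon/2$ with probability at least $1/2$. For $t_k\le t_*$, let $E_k$ be the event that this holds at $t_k$ and $d_k>\varepsilon$. By independence, $\mathbf P[E_k]\ge p_n/2$.

On $E_k$, the function $d(0,\cdot)$ increases by more than $\varepsilon/2$ in one step. In particular, the $E_k$ are disjoint. Their union has probability tending to $0$, by uniform continuity. Hence $t_*np_n\to0$. ∎

### 4.3 The covariance

Write the correlation as $-\cos\theta$ with $\theta\in[0,\pi]$, and put $p=\pi/(2\theta)$. The future $F$ at time $0$ is a wedge with drift $a=2/\gamma-\gamma$. We must show that
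$$p=1+a/\gamma=2/\gamma^2 .$$

Let $N_k$ be the event that $u^L(0,k)\le1$ and $u^R(0,k)\le1$. By Lemma 4.1 and time reversal, its probability is the probability that $Z$, started from $(1,1)$, stays in the quadrant until time $k$. A linear map turns this into standard Brownian motion in a sector of angle $\theta$. So by [Sp],
$$\mathbf P[N_k]\asymp k^{-p}.$$
If $\theta=0$, the decay is exponential and we read $p=\infty$.

Call a time interval *crossing* if $d^L(0,\cdot)$ and $d^R(0,\cdot)$ both increase in it. If $[k,k+2]$ is crossing, then $u^L(0,k)$ and $u^R(0,k)$ are at most the oscillation of $Z$ on that interval. This oscillation is independent of them and has all moments. By scaling,
$$\mathbf P\big[[k,k+2]\text{ is crossing}\big]\le Ck^{-p}. \tag{4.1}$$
When $p=\infty$, this holds with every finite exponent.

**The thin case $a<0$.** The beads of $F$ form a Poisson process. By (W2) and scaling, the intensity of beads with area greater than $x$ is $cx^{a/\gamma}$. The times at which beads are completed therefore form the range of a stable subordinator of index $-a/\gamma$. This range meets $[k,k+C]$ with probability comparable to $k^{-1-a/\gamma}$. An interval containing such a time in its interior is crossing. So (4.1) gives $p\le1+a/\gamma$.

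Conversely, the future at time $k$ is independent of $N_k$. With probability at least $c$, it has a bead that is completed by time $k+C$ and whose two sides start beyond length $1$. On $N_k$, this is also a bead of $F$. Hence $k^{-p}\le Ck^{-1-a/\gamma}$, so $p\ge1+a/\gamma$.

**The upper bound for $a\ge0$.** Parameterize $F$ by $\mathcal S$. The unparameterized curve is independent of the field and translation invariant. By continuity and transience, we can choose $b$ with the following property. For any given box $[s,s+b]\times(0,\pi)$, with probability at least $1/2$, the curve spends a crossing interval inside the box after filling everything to its left.

With probability at least $cT^{-a/\gamma}$, some box of length $b$ has area at most $1$ and has area at least $T$ to its left. Indeed, let $A$ reach $\gamma^{-1}\log T+C$ and stay within $1$ of this level for unit time. Then let it return to $-C$ and stay within $1$ of that level for time $b$. This has probability at least $cT^{-a/\gamma}$. For $C$ large, the independent lateral noise gives the two area bounds with conditional probability at least $1/2$.

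Choose such a box as a function of the field. By (4.1),
$$cT^{-a/\gamma}\le\sum_{k\ge T-1}k^{-p}.$$
Therefore $p\le1+a/\gamma$.

**The lower bound for $a=0$.** If $p<1$, then $\theta>\pi/2$. By the existence of cone times [Ev], with positive probability $L$ and $R$ attain their running infima at a common positive time. By Lemma 4.1, the curve is then on both sides of $\mathcal S$ at once, which is impossible. So $p\ge1$.

**The lower bound for $a>0$.** Let $\nu$ be quantum length on the side of $\mathcal S$ corresponding to $R$, and let $0<\beta<2a/\gamma$. By (2.1), integrating out the Lebesgue constant,
$$\mathbf E\operatorname{Leb}\{s:\nu[s,s+1]\le C,\ \nu(-\infty,s]\ge T\}
=c\,\mathbf E\log^+\frac{C\,\nu(-\infty,0]}{T\,\nu[0,1]}\le C'T^{-\beta}. \tag{4.2}$$
In the middle expression the field is the Gaussian one, with $A_0=0$. For the inequality, use Hölder's inequality and two moment bounds. The variable $\nu[0,1]$ has all negative moments. The variable $\nu(-\infty,0]$ has all moments of order less than $2a/\gamma$. The latter follows by summing over unit intervals, since $2a/\gamma<4/\gamma^2$ and
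$$\mathbf Ee^{\beta\gamma A_{-n}/2}=\exp\big(n\beta\gamma(\beta\gamma-2a)/4\big).$$

Fix $\varepsilon>0$. By Lemma 4.1, the event $d^R(0,k)<k^{1/2-\varepsilon}$ has superpolynomially small probability. As $p<\infty$, the event $N_k'=N_k\cap\{d^R(0,k)\ge k^{1/2-\varepsilon}\}$ has probability at least $ck^{-p}$ for large $k$.

Independently of $N_k'$, with probability at least $c$, the future at time $k$ contains a box of a large fixed length, in its own strip coordinates, such that:

- both horizontal sides of the box start beyond length $1$;
- these sides have length at most $C$;
- the box is filled during $[k,k+C]$.

On $N_k'$, this box is a conformal rectangle joining the two sides of $F$. Double it across these sides. An annulus of large modulus that separates the ends of a cylinder contains a round annulus of large modulus. So the rectangle contains a box of length $2$ in the strip coordinates of $F$.

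This gives a unit interval of values of $s$ counted in (4.2), with $T=k^{1/2-\varepsilon}$. A given $s$ arises from at most $C+1$ values of $k$. Summing over $k\in[n,2n]$ gives
$$n^{1-p}\le Cn^{-\beta(1/2-\varepsilon)}.$$
Let $\beta\uparrow2a/\gamma$ and $\varepsilon\downarrow0$ to obtain $p\ge1+a/\gamma$.

In all cases $\theta=\pi\gamma^2/4=4\pi/\kappa'$. This completes the proof of Theorem 1.1. ∎

## 5 The trees determine the embedding

For a deterministic interval $I$, possibly unbounded, the *cell* of $I$ is the interior of $\eta'(I)$, viewed as a quantum surface. It is decorated by $\eta'|_I$ and by its boundary arcs, each labeled and parameterized by length.

The cell and the increments of $Z$ on $I$ are functions of the past at time $\sup I$. They are also functions of the future at time $\inf I$. For a partition of $\mathbf R$ into intervals, these pairs are therefore independent. Hence **the cells of a partition are conditionally independent given $Z$**.

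### 5.1 Gluing finitely many cells

**Lemma 5.1.** *Fix a partition of $\mathbf R$ into finitely many intervals, and select some of them. Couple two copies of $(h,\eta')$ so that they have the same $Z$ and isomorphic cells on the selected intervals. Let $V$ and $\widetilde V$ be the interiors of the images of the union of the selected intervals. Then the isomorphisms extend a.s. to a conformal map $\Phi:V\to\widetilde V$ that carries one parameterized curve to the other.*

*Proof.* Let $\Gamma$ be the union of the frontiers at the partition times. By Lemma 4.1 and stationarity, $Z$ determines which boundary points of cells are identified, in terms of the length parameters. These identifications are thus the same in both copies.

Call a point of $\Gamma$ *exceptional* if it, or a point with the same parameter in the other copy, is a contact, merging or starting point. The exceptional sets $E$ and $\widetilde E$ are closed and have zero length, by Lemma 2.1. So they contain no subarc of the frontiers and are totally disconnected.

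Near any other point, $\Gamma$ is a simple arc. There the cell isomorphisms extend continuously to $\Gamma$ and preserve the length parameter, so they agree across it. They define a homeomorphism $\Phi:V\setminus E\to\widetilde V\setminus\widetilde E$. Both $\Phi$ and its inverse extend continuously to the non-exceptional boundary points.

Consider the cluster set of $\Phi$ at a point of $E\cap V$. It is bounded, because both curves are continuous and proper. It is connected, because $E$ does not disconnect any disk. It lies in $\widetilde E$, because $\Phi^{-1}$ is continuous off $\widetilde E$. So it is a single point, and $\Phi$ extends continuously to $V$.

The Dirichlet energy of $\Phi$ off $\Gamma$ is locally finite, since it is proportional to the area of the image. Use Lemma 2.1(3) to remove the arcs of $\Gamma$ one at a time, and then remove the finitely many starting points. Thus $\Phi$ is holomorphic on $V$. The same argument applies to its inverse. ∎

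In particular, $Z$ and all the cells of a finite partition determine $\eta'$ up to a complex affine map.

### 5.2 The variance bound

Let $\mathcal F_T$ be generated by $Z$ and the cells of $(-\infty,-T]$ and $[T,\infty)$.

Let $K$ be the complement of the unbounded component of $\mathbf C\setminus\eta'([-1,1])$. Normalize the embedding so that a conformal map $g:\{|z|>1\}\to\mathbf C\setminus K$ satisfies $g(z)=z+O(1/z)$. Fix the rotation by requiring $g^{-1}(\eta'(n))>0$ for the least integer $n\ge2$ with $\eta'(n)\notin K$.

Then $K\subset\overline B(0,2)$, and $|g(z)-z|\le3$ by the maximum principle. By Lemma 5.1, the path $g^{-1}\circ\eta'$, where defined, is $\mathcal F_1$-measurable.

**Proposition 5.2.** *In this embedding, $\eta'(t)$ is $\mathcal F_1$-measurable for each $t\in[-1,1]$.*

*Proof.* Divide $[-1,1]$ into equal intervals $I_1,\dots,I_n$. Put
$$D_j=\operatorname{diam}\eta'(I_j),\qquad \rho_j=D_j+\operatorname{dist}(\eta'(t),\eta'(I_j)).$$
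Let $\eta'_j$ be the curve obtained by resampling the $j$th cell, given $\mathcal F_1$ and the other cells.

By Lemma 5.1, a conformal map $\Phi$ takes the complement of $\eta'(I_j)$ to the complement of $\eta'_j(I_j)$. Our normalization gives $\Phi(z)=z+O(1/z)$. For $z_0\in\eta'(I_j)$, the area theorem gives
$$|\Phi(z)-z|\le CD_j^2/|z-z_0|\quad\text{when }|z-z_0|\ge2D_j.$$
If $\eta'(t)$ is within $2D_j$ of $z_0$, then $\eta'_j(t)$ is enclosed by $\Phi(\partial B(z_0,2D_j))$. It is then within $CD_j$ of $z_0$. In either case,
$$|\eta'_j(t)-\eta'(t)|\le CD_j^2/\rho_j .$$

Let $\Xi$ be the supremum of $\operatorname{diam}^3/\operatorname{area}$ over the segments of $\eta'([-1,1])$, and let $\delta_n=\max_jD_j$. Every point of $\eta'(I_j)$ is within $\rho_j$ of $\eta'(t)$. Hence
$$\sum_j\frac{D_j^4}{\rho_j^2}\le\Xi\,\delta_n^{1/2}\sum_j\frac{\operatorname{area}\eta'(I_j)}{\rho_j^{3/2}}
\le\Xi\,\delta_n^{1/2}\int_{B(0,2)}\frac{dz}{|z-\eta'(t)|^{3/2}}\le C\,\Xi\,\delta_n^{1/2}.$$
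The Efron–Stein inequality [ES] bounds the variance of a function of independent variables by half the sum of its mean squared changes under resampling one variable. Applied conditionally on $\mathcal F_1$, it gives
$$\operatorname{var}(\eta'(t)\mid\mathcal F_1)\le C\,\mathbf E[\Xi\,\delta_n^{1/2}\mid\mathcal F_1].$$
We have $\delta_n\le4$, and $\delta_n\to0$ by continuity. So it remains to show that $\mathbf E[\Xi\mid\mathcal F_1]<\infty$ a.s.

Let $M(x)$ be the quantum area of $\mathbf C\setminus g(\{|z|>x\})$, which is $\mathcal F_1$-measurable. Countably many events of the form
$$\Omega_{m,x}=\{M(10)<m<M(x)\}\in\mathcal F_1$$
cover the probability space. Let $r_m$ be the radius of the disk about $\eta'(0)$ with quantum area $m$. On $\Omega_{m,x}$, the bound $|g(z)-z|\le3$ gives $4<r_m\le x+5$. In particular, this disk contains $K$.

Rescaling that disk to the unit disk gives, up to rotation, an embedding chosen from the field alone. In that embedding the unparameterized curve is still a space-filling SLE. So (2.2) gives $\mathbf E[\Xi\,\mathbf 1_{\Omega_{m,x}}]\le C(x+5)$. ∎

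### 5.3 Proof of Theorem 1.2

By Proposition 5.2 and scaling, the ratio
$$Y_t=\frac{\eta'(t)-\eta'(0)}{\eta'(1)-\eta'(0)}$$
is $\mathcal F_T$-measurable for every $T\ge\max(1,|t|)$. Given $Z$, it is therefore independent of the cell of $[-T,T]$, for every large $T$. These cells increase to the whole decorated surface, so together they determine $Y_t$. Thus $Y_t$ is conditionally independent of itself given $Z$, and so is a function of $Z$.

Hence $Z$ determines $\eta'$ up to multiplication by a complex constant. It determines $\mu$ along with it, since $\mu$ is the image of Lebesgue measure under $\eta'$.

It remains to recover the field. By [BSS, Theorem 1.1], a field that is locally a GFF plus a random continuous function is determined by its area measure. To apply this, take two conditionally independent copies of $(h,\eta')$ given $Z$. Their curves and measures differ by a map $z\mapsto\lambda z$.

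Let $\zeta$ be an independent complex Gaussian. Push the first copy forward by $z\mapsto\zeta z$, and the second by $z\mapsto\zeta z/\lambda$. The two area measures now coincide. The first field satisfies the hypothesis of [BSS] away from the origin. The law of the second is absolutely continuous with respect to the law of the first. The same measurable map therefore recovers both fields, and they coincide.

So $Z$ determines the decorated quantum surface. The circle-average embedding fixes its scale, and only a rotation remains. ∎

## References

[AHS] M. Ang, N. Holden and X. Sun. Integrability of SLE via conformal welding of random surfaces. arXiv:2104.09477.

[Ang] M. Ang. Liouville conformal field theory and the quantum zipper. arXiv:2301.13200.

[ASY] M. Ang, X. Sun and P. Yu. Quantum triangles and imaginary geometry flow lines. arXiv:2211.04580.

[AY] M. Ang and P. Yu. Radial conformal welding in Liouville quantum gravity. arXiv:2411.19810.

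[BP] N. Berestycki and E. Powell. *Gaussian free field and Liouville quantum gravity*. Cambridge University Press. arXiv:2404.16642.

[BSS] N. Berestycki, S. Sheffield and X. Sun. Equivalence of Liouville measure and Gaussian free field. *Ann. Inst. Henri Poincaré Probab. Stat.* 59 (2023). arXiv:1410.5407.

[DKRV] F. David, A. Kupiainen, R. Rhodes and V. Vargas. Liouville quantum gravity on the Riemann sphere. *Comm. Math. Phys.* 342 (2016), 869–907.

[DMS] B. Duplantier, J. Miller and S. Sheffield. Liouville quantum gravity as a mating of trees. *Astérisque* 427 (2021). arXiv:1409.7055.

[ES] B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981), 586–596.

[Ev] S. N. Evans. On the Hausdorff dimension of Brownian cone points. *Math. Proc. Cambridge Philos. Soc.* 98 (1985), 343–353.

[GHM] E. Gwynne, N. Holden and J. Miller. An almost sure KPZ relation for SLE and Brownian motion. *Ann. Probab.* 48 (2020), 527–573.

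[GHMS] E. Gwynne, N. Holden, J. Miller and X. Sun. Brownian motion correlation in the peanosphere for $\kappa>8$. *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017), 1866–1889.

[GM] E. Gwynne and J. Miller. Characterizations of $\mathrm{SLE}_\kappa$ for $\kappa\in(4,8)$ on Liouville quantum gravity. arXiv:1701.05174.

[IG1] J. Miller and S. Sheffield. Imaginary geometry I. *Probab. Theory Related Fields* 164 (2016), 553–705.

[IG2] J. Miller and S. Sheffield. Imaginary geometry II. *Ann. Probab.* 44 (2016), 1647–1722.

[IG4] J. Miller and S. Sheffield. Imaginary geometry IV. *Probab. Theory Related Fields* 169 (2017), 729–869.

[JS] P. W. Jones and S. K. Smirnov. Removability theorems for Sobolev functions and quasiconformal maps. *Ark. Mat.* 38 (2000), 263–279.

[QLE] J. Miller and S. Sheffield. Quantum Loewner evolution. *Duke Math. J.* 165 (2016), 3241–3378.

[RS] S. Rohde and O. Schramm. Basic properties of SLE. *Ann. of Math.* 161 (2005), 883–924.

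[Sh] S. Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. *Ann. Probab.* 44 (2016), 3474–3545.

[Sp] F. Spitzer. Some theorems concerning 2-dimensional Brownian motion. *Trans. Amer. Math. Soc.* 87 (1958), 187–197.
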